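# Optimal Ferromagnetic Layer Sequences for Hot Electron Magnetotransport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest collector current that a spin-valve transistor can deliver at a prescribed magnetocurrent. The transport model includes spin dependent attenuation, spin mixing, precession and dephasing. For a spin valve built from any finite set of materials, we find the optimal composition and thicknesses exactly. Dissimilar ferromagnets give no advantage without spin mixing, but with mixing the optimum can be a graded stack. Mixing also imposes a ceiling $R$ on the on/off ratio of a spin valve. With $N$ switchable blocks the exact ceiling is $R^{N-1}$. For $N$ layers of one ferromagnet we obtain the optimal structure in closed form, allowing arbitrary magnetization directions. Finally, we prove a power-law bound on the current, with a sharp exponent, that survives arbitrary spin independent elastic scattering.

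## I. Introduction

Giant magnetoresistance [1] and magnetic tunnel junctions [2] made the relative orientation of thin ferromagnetic layers a practical means of controlling a current. The spin-valve transistor of Monsma *et al.* [3] applies this control to hot electrons. They enter a metallic base about 1 eV above the Fermi level and are collected only if they can still pass a second barrier. Minority electrons are attenuated faster than majority electrons [4]. Thicker ferromagnets therefore give a larger magnetocurrent, at the price of an exponentially smaller collector current.

Hong [5] asked which combination of ferromagnets is best. He compared Fe/Fe, Ni/Fe and Ni/Ni at fixed thicknesses of 60 Å and 30 Å, without spin mixing. Ni/Ni gave the largest current and Fe/Fe the largest magnetocurrent. Spin mixing by thermal spin waves had been identified by Jansen *et al.* [6], and its importance relative to the hot electron spin polarization was examined in Ref. [7]. Later work introduced Boltzmann modeling [8], separated the sources of attenuation [9], and tuned the layer thicknesses for the largest change of current [10]. Magnetocurrents above 3400% were reached in magnetic tunnel transistors [11]. Reviews are given in Refs. [12,13]. These studies evaluate chosen structures or vary a few of their parameters. To our knowledge, the optimum over all layer sequences has not been determined.

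Here we find that optimum for the spin valve and show exactly how much is gained by using more switchable layers. Several ingredients are known. The multilayer base goes back to Ref. [3], and the polarizer–analyser description is standard [14]. Saturation caused by spin relaxation is familiar for Fermi electrons [15]. The invariant $I^2-S^2$ used below comes from polarization optics [16]. Reducing a control problem to the length of the polarization vector is a known technique for open qubits [17]. The new results are the optimal structures and the sharp bounds.

## II. Model

Let $\lambda_M>\lambda_m$ be the majority and minority attenuation lengths of a ferromagnet. Let $u$ and $v\ge u$ be the rates per unit length of majority-to-minority and minority-to-majority flips that leave the electron collectable. Purely thermal mixing has $u=v$, and spontaneous spin wave emission allows $v>u$. All parameters may depend on temperature. Define

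$$\alpha=\tfrac12(\lambda_m^{-1}+\lambda_M^{-1}),\quad \delta=\tfrac12(\lambda_m^{-1}-\lambda_M^{-1}),\quad \gamma=u+v,\quad \beta=\delta+v-u .$$

Then $0<\delta<\alpha$ and $0\le\beta-\delta\le\gamma$. The current $I$ and spin current $\mathbf S$ obey

$$I'=-\alpha I+\delta\,\mathbf m\cdot\mathbf S,\qquad
\mathbf S'=-\alpha\mathbf S+\beta I\mathbf m-\gamma\mathbf S_\parallel-\gamma_\perp\mathbf S_\perp+\omega\,\mathbf m\times\mathbf S . \tag{1}$$

A prime denotes $d/dz$, and $\mathbf m(z)$ is the majority spin direction. The longitudinal part of Eq. (1) is the two-channel rate equation. The transverse part describes precession [18] and dephasing. We allow any $\omega$ and assume $\gamma_\perp\ge\gamma$. A normal metal has $\delta=\beta=0$ and isotropic relaxation. The model of Ref. [5] is the collinear case with $u=v=0$.

The injected beam has $I=1$ and $\mathbf S=0$. We omit spin independent factors, such as the barrier transmissions and a factor $\Gamma$ for each spacer, and restore them in Sec. III. For two magnetic configurations we write

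$$\rho=I_{\rm on}/I_{\rm off}=1+MC,$$

where $MC$ is the magnetocurrent. A *block* is a group of layers whose magnetizations rotate rigidly together.

Cut the base at any plane. The upstream part transmits a current $T_1$ with polarization $\mathbf P=\mathbf S/I$. The downstream part collects $T_2(I+\mathbf Q\cdot\mathbf S)$, which defines its analysing power $\mathbf Q$. Thus

$$I_c=T_1T_2(1+\mathbf P\cdot\mathbf Q). \tag{2}$$

The pair $(T_2,T_2\mathbf Q)$ obeys the transpose of Eq. (1), integrated backward from $(1,\mathbf 0)$ at the collector. Transposition exchanges $\delta$ and $\beta$ and reverses $\omega$.

Let $P=|\mathbf P|$, and let $s$ be the cosine of the angle between $\mathbf P$ and $\mathbf m$. Equation (1) gives

$$P'=s(\beta-\delta P^2)-\gamma_sP,\qquad -(\ln T_1)'=\alpha-s\delta P, \tag{3}$$

with $\gamma_s=\gamma s^2+\gamma_\perp(1-s^2)\ge\gamma$. The same equations with $\delta\leftrightarrow\beta$ hold for $Q$ and $T_2$.

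### The spin valve with arbitrary materials

Suppose that finitely many materials are available, in any thickness and order. For ferromagnet $i$ put

$$f_i(P)=\beta_i-\gamma_iP-\delta_iP^2,\qquad \ell_i(P)=\alpha_i-\delta_iP .$$

Each $f_i$ has one positive zero, which is at most 1. Let $P_*$ be the largest of these zeros. For $0\le P<P_*$ define the smallest attenuation per unit gain of polarization, and its integral:

$$c(P)=\min_{i:\,f_i(P)>0}\frac{\ell_i(P)}{f_i(P)},\qquad C(P)=\int_0^Pc(P_1)\,dP_1 . \tag{4}$$

Define $Q_*$, $\tilde c$ and $\tilde C$ in the same way with $\delta_i\leftrightarrow\beta_i$. We first show that every stack, with any magnetic texture, satisfies

$$P<P_*,\quad T_1\le e^{-C(P)},\qquad Q<Q_*,\quad T_2\le e^{-\tilde C(Q)} . \tag{5}$$

Replacing $\gamma_s$ by $\gamma$ in Eq. (3) can only increase $P'$. After this replacement, call the two right-hand sides $f$ and $\ell$. Both are affine in $s$, so it suffices to examine $s=\pm1$.

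For $s=-1$ we have $f\le0$ on $[0,1]$. This is immediate for the polarizer. For the analyser it follows from

$$f=-\delta(1-Q^2)-Q[\gamma-(\beta-\delta)Q].$$

Normal metals also have $f\le0$. Hence $P'\le\max(0,\max_if_i)$. This bound vanishes linearly at $P_*$, so $P_*$ is never reached. The same holds for $Q_*$.

Next we check that $\ell\ge cf$. If $f>0$, this is the definition of $c$. If $f\le0$ in the polarizer, it follows from $\ell\ge0$ and $c>0$. In the analyser $\ell$ can be negative, but

$$(1+Q)\ell-f=(1+Q)(\alpha-s\delta)+Q[\gamma-s(\beta-\delta)]\ge0, \tag{6}$$

with strict inequality in a ferromagnet. Equation (6) gives $\tilde c>1/(1+Q)$. For $f\le0$ it therefore also gives $\ell\ge f/(1+Q)\ge\tilde cf$.

Thus $-(\ln T_1)'\ge c(P)P'$ almost everywhere, and likewise for $T_2$. Integration proves Eq. (5).

Equality in the transmission bounds holds for an aligned stack that uses, at each value of $P$ or $Q$, the minimizing material. The minimizer changes only finitely often, because $\ell_if_j-\ell_jf_i$ is a polynomial. Also, $\ell_i>0$ at the zero of $f_i$, by Eq. (6) in the analyser. So the minimizer has $f_i$ bounded away from zero on closed subintervals of $[0,P_*)$, and each layer has a finite thickness $\int dP/f_i$. The same positivity makes $C$ and $\tilde C$ diverge at $P_*$ and $Q_*$.

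Now let the base consist of two blocks, and put $y=(\rho-1)/(\rho+1)$. By Eq. (2), a ratio of at least $\rho$ requires $PQ\ge y$. By Eq. (5),

$$I_{\rm on}\le(1+PQ)\,e^{-C(P)-\tilde C(Q)} .$$

The right side decreases with $Q$, since $\tilde c>1/(1+Q)\ge P/(1+PQ)$. Its maximum therefore has $PQ=y$. It is attained by two optimal blocks switched between parallel and antiparallel.

**Result 1.** *A two-block valve can reach the ratio $\rho>1$ if and only if $y<P_*Q_*$. The largest collector current among all valves with ratio at least $\rho$ is*

$$I_{\max}(\rho)=(1+y)\max_{PQ=y}e^{-C(P)-\tilde C(Q)} . \tag{7}$$

*It is attained by the finite collinear stacks specified by Eq. (4).*

For purely thermal mixing the solution is more explicit. Here $\beta_i=\delta_i$ and $\tilde C=C$. We have

$$\frac{P\ell_i}{f_i}=\frac{P(\alpha_i-\delta_iP)/(1-P^2)}{\delta_i-\gamma_iP/(1-P^2)} .$$

The denominator does not increase with $P$. The numerator increases, since its derivative has the sign of $\alpha_i-2\delta_iP+\alpha_iP^2>0$. Hence $Pc(P)$ increases and $C$ is convex in $\ln P$. The optimum is therefore mirror symmetric, with

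$$P=Q=\sqrt y,\qquad I_{\max}=(1+y)\,e^{-2C(\sqrt y)} . \tag{8}$$

The order of the materials can also be found. Put $p_i=\delta_i/\alpha_i$ and $g_i=\gamma_i/\alpha_i$. The inequality $\ell_j\ge cf_j$ reads

$$(p_j-kg_j)\,[P+c(1-P^2)]\le1,\qquad k=\frac{cP}{P+c(1-P^2)},$$

with equality for the minimizer. The best material thus maximizes $p_j-kg_j$. At fixed $P$, $k$ increases with $c$, so

$$k(P)=\min_{i:\,f_i>0}\frac{P(1-p_iP)}{1-(1+g_i)P^2}.$$

Each of these fractions increases with $P$, since its derivative has the sign of $1-2p_iP+(1+g_i)P^2>0$. So $k$ increases from zero as the spacer is approached, and the maximizer of $p_j-kg_j$ moves to smaller $g_j$ and $p_j$. Each material is needed at most once per block. The most spin selective material lies outside, and materials with weaker mixing lie closer to the spacer.

### More than two switchable blocks

Suppose that every ferromagnet has $\gamma_i>0$, and put

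$$R=\frac{1+P_*Q_*}{1-P_*Q_*}.$$

By Eqs. (2) and (5), rigidly rotating everything downstream of a spacer changes $I_c$ by a factor smaller than $R$. Any two configurations of $N\ge2$ blocks are connected by $N-1$ such rotations and one global rotation, which has no effect. Therefore

$$\rho<R^{N-1}. \tag{9}$$

This bound is sharp. Let each block be a thick layer of the material that defines $Q_*$, followed by a thick layer of the material that defines $P_*$. As the thicknesses grow, $P\to P_*$ and $Q\to Q_*$ at every spacer in every collinear configuration. The $N-1$ reversals that lead from the aligned to the alternating state then each contribute a factor tending to $R$.

We now find the full optimum for $N\ge2$ uniformly magnetized layers of one ferromagnet, with total thickness $W$. The magnetization directions are arbitrary. Replacing $\mathbf S$ by $\sqrt{\delta/\beta}\,\mathbf S$ turns both $\delta$ and $\beta$ in Eq. (1) into $\bar\delta=\sqrt{\delta\beta}$. It changes neither the initial condition nor $I_c$, and we use this scaling from here on. Define

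$$D=\sqrt{\gamma^2+4\bar\delta^2},\qquad b=\frac{D-\gamma}{2\bar\delta},\qquad \kappa=\alpha-\bar\delta b .$$

Here $b\le1$ is the positive zero of $f(P)=\bar\delta(1-P^2)-\gamma P$, and $b^2=P_*Q_*$. We have $\kappa>0$ because $\alpha(\alpha+\gamma)>\delta\beta$. By Eq. (5), the rescaled $P$ and $Q$ stay below $b$.

*Largest current.* With $S=|\mathbf S|$, Eq. (1) implies

$$I'\le-\alpha I+\bar\delta S,\qquad S'\le\bar\delta I-(\alpha+\gamma)S .$$

The off-diagonal coefficients are positive, so the solution is bounded by that of the corresponding equalities. These describe the aligned stack. Hence

$$I_c\le I_+(W)=e^{-\kappa W}\,\frac{1+b^2e^{-DW}}{1+b^2}, \tag{10}$$

and $I_+$ decreases with $W$.

*Smallest current.* Put $Z=I^2-S^2>0$, $P_\parallel=\mathbf m\cdot\mathbf S/I$ and $h(P)=\gamma P^2/(1-P^2)$. The filtering and precession terms cancel in $Z'$, leaving

$$(\ln\sqrt Z)'=-\alpha+\frac{\gamma S_\parallel^2+\gamma_\perp S_\perp^2}{Z}\ \ge\ -\alpha+h(P_\parallel). \tag{11}$$

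Cut the base at the last spacer. Equation (2) gives

$$I_c\ge T_1T_2(1-PQ)\ge T_1\sqrt{1-P^2}\;T_2\sqrt{1-Q^2}.$$

Apply Eq. (11) forward through the first $N-1$ layers and backward through the last one. This yields

$$\ln I_c+\alpha W\ge\sum_{\rm layers}\int h(P_\parallel)\,dz, \tag{12}$$

where $Q_\parallel$ replaces $P_\parallel$ in the last layer.

Within a layer $P_\parallel'=f(P_\parallel)$, whatever the transverse spin does. Fix $x\in(0,b)$. The function $h(P_\parallel)-h(x)$ can be negative only while $|P_\parallel|<x$. Since $f>0$ on $[-x,x]$, each layer traverses this interval at most once. The two outer layers start from zero and can traverse only $[0,x]$. Consequently $\ln I_c+\alpha W\ge L_N(x)$, where

$$L_N(x)=h(x)W-\left(2\int_0^x+(N-2)\int_{-x}^x\right)\frac{h(x)-h(P)}{f(P)}\,dP . \tag{13}$$

The thicknesses needed to traverse $[0,x]$ and $[-x,x]$ are

$$w_{\rm out}=\frac1D\ln\frac{b(1+bx)}{b-x},\qquad
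w_{\rm in}=\frac1D\ln\frac{(1+bx)(b+x)}{(1-bx)(b-x)} . \tag{14}$$

Both increase from $0$ to $\infty$ on $(0,b)$. So there is a unique $x$ with

$$W=2w_{\rm out}+(N-2)w_{\rm in}. \tag{15}$$

Take outer layers of thickness $w_{\rm out}$ and inner layers of thickness $w_{\rm in}$, with alternating magnetizations. Then $P_\parallel$ reaches $x$ at the end of the first layer and runs from $-x$ to $x$ in every inner layer. At the last spacer $\mathbf Q=-\mathbf P$. Every inequality leading to Eq. (13) is now an equality, so this stack has the smallest possible current.

To evaluate that current, note that $I(1+bP_\parallel)$ decays exactly as $e^{-\kappa z}$ within a layer. Multiplying the layer transmissions and the factor $1-x^2$ from Eq. (2) gives

$$I_-(N,W)=e^{-\kappa W}\,\frac{(1-x^2)(1-bx)^{N-2}}{(1+bx)^N}. \tag{16}$$

It remains to check that $I_+/I_-$ increases with $W$. Equations (13) and (15) give $d\ln I_-/dW=-\alpha+h(x)$. The aligned stack has exit polarization at least $x$, since $W\ge w_{\rm out}$. Hence $d\ln I_+/dW\ge-\alpha+\bar\delta x$. Finally, $f(x)>0$ implies $h(x)<\bar\delta x$.

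A prescribed ratio thus requires a minimum thickness, and Eq. (10) then bounds the current.

**Result 2.** *Consider all bases of $N$ layers of one ferromagnet and all pairs of magnetization configurations. The largest collector current at on/off ratio at least $\rho$ is given, with parameter $0<x<b$, by*

$$I_{\max}=e^{-\kappa W}\frac{1+b^2e^{-DW}}{1+b^2},\qquad
\rho=\frac{1+b^2e^{-DW}}{1+b^2}\,\frac{(1+bx)^N}{(1-x^2)(1-bx)^{N-2}}, \tag{17}$$

*where $W$ is given by Eqs. (14) and (15). It is attained by switching that stack between the aligned and the alternating state.*

If $\gamma=0$, then $h=0$ and the optimum does not depend on $N$. If $\gamma>0$, then $L_N(x)>L_{N+1}(x)$ for every $x$. Choosing the $x$ that belongs to $N+1$ layers shows that $I_-(N+1,W)<I_-(N,W)$. So each added layer strictly increases $I_{\max}$ at every attainable ratio.

The convergence in $N$ is fast. Since $f(P)\le\bar\delta(1-P^2)$ for $P\ge0$, we have $w_{\rm out}\ge\bar\delta^{-1}\operatorname{artanh}x$. Since $1/f(P)+1/f(-P)\ge2/[\bar\delta(1-P^2)]$, we have $w_{\rm in}\ge2\bar\delta^{-1}\operatorname{artanh}x$. In the optimal stack $0\le h(P_\parallel)\le h(x)=\gamma\sinh^2(\operatorname{artanh}x)$. Therefore

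$$0\le\ln I_-+\alpha W\le\gamma W\sinh^2\frac{\bar\delta W}{2(N-1)} . \tag{18}$$

### A bound that includes elastic scattering

Finally, allow any materials with a common value of $\beta/\delta$, so that one rescaling serves for all of them. This includes every set of materials with purely thermal mixing. The magnetic texture is arbitrary and may vary in three dimensions.

We also allow a spread of injection energies and angles, elastic scattering, repeated reflections, and selection of energy and momentum at the collector. We assume that these processes are independent of spin and of the magnetic configuration. They then define a measure $\mu$ on the paths that reach the collector. Its total weight $T_0\le1$ is the transfer ratio with attenuation in the ferromagnets switched off. Equation (1) holds along each path.

Let $\tau=\int\alpha\,dz$ over the ferromagnetic parts of a path. Let $\Lambda<1$ be the largest value of $\bar\delta b/\alpha$ over the materials and energies present. The inequality $(bI-S_\parallel)^2\ge0$, together with $\bar\delta/b=\bar\delta b+\gamma$, gives

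$$2\bar\delta IS_\parallel-\gamma S_\parallel^2\le\bar\delta b\,(I^2+S_\parallel^2).$$

Hence $(I^2+S^2)'\le-2\kappa(I^2+S^2)$. Combining this with Eq. (11), we find for every configuration

$$e^{-\tau}\le I_{\rm path}\le e^{-(1-\Lambda)\tau}.$$

Spin relaxation in the normal metals preserves both bounds, because it lowers $I^2+S^2$ and raises $Z$. Hölder's inequality now gives

$$I_{\rm on}\le\int e^{-(1-\Lambda)\tau}d\mu\le T_0^\Lambda\left(\int e^{-\tau}d\mu\right)^{1-\Lambda}\le T_0^\Lambda I_{\rm off}^{1-\Lambda}. \tag{19}$$

Conversely, take a ballistic stack of the material that defines $\Lambda$, with $T_0=1$. Equations (10) and (18) give $I_{\rm on}>\tfrac12I_{\rm off}^{1-\Lambda}$ for any $W$, once $N$ is large enough. So Eq. (19) is tight to within a factor of two.

**Result 3.** *Under these assumptions, any two configurations of any base satisfy*

$$I_{\rm on}\le T_0\,(1+MC)^{-\nu},\qquad
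\nu=\frac{1-\Lambda}{\Lambda}=\min_i\left[\frac{2\alpha_i}{\sqrt{\gamma_i^2+4\delta_i\beta_i}-\gamma_i}-1\right]. \tag{20}$$

*The exponent $\nu$ cannot be increased.*

## III. Results and discussions

We first return to the model of Ref. [5], in which $\gamma=0$. Then $\ell_i/f_i=(1/p_i-P)/(1-P^2)$, and the same material minimizes this at every $P$. Equation (8) becomes

$$I_{\max}=\rho\left(\rho+\sqrt{\rho^2-1}\right)^{-1/p},\qquad p=\max_i\frac{\lambda_{M_i}-\lambda_{m_i}}{\lambda_{M_i}+\lambda_{m_i}} . \tag{21}$$

The competition found there between Ni/Ni and Fe/Fe is thus a consequence of fixing the thicknesses. At equal magnetocurrent, the material with the larger $\lambda_M/\lambda_m$ always gives the larger current, and no Ni/Fe combination can beat it.

For two layers of one material in that model,

$$I_{\rm on}=e^{-\alpha W}\cosh\delta W,\qquad I_{\rm off}=e^{-\alpha W}\cosh\delta(w_1-w_2).$$

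Replacing 60 Å/30 Å by 45 Å/45 Å keeps the parallel current and multiplies $1+MC$ by $\cosh(\delta\times30\,\text{Å})$. The two switching fields must then be separated by some means other than thickness.

Spin mixing changes these conclusions. To illustrate this, take two model ferromagnets, which are not fitted to data:

- X has $\lambda_M=50$ Å, $\lambda_m=10$ Å and $u=v=0.009$ Å$^{-1}$. This gives $b=0.8$, $D=0.082$ Å$^{-1}$ and $\kappa=0.028$ Å$^{-1}$.
- Y has $\lambda_M=50$ Å, $\lambda_m=50/3$ Å and no mixing.

Their ratios $\ell_i/f_i$ cross at $P=\sqrt{91}-9\approx0.54$. Direct substitution in Eqs. (8) and (17) gives the following optimal structures. A slash denotes a spacer.

| Base | Thicknesses (Å) | $MC$ | $I_{\rm on}$ |
|---|---|---|---|
| X/X | 48/48 | 300% | 0.042 |
| Y/Y | 52/52 | 300% | 0.065 |
| XY/YX | 18+21/21+18 | 300% | 0.091 |
| X/X/X, $x=0.52$ | 17/30/17 | 308% | 0.10 |
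| X/X/X/X, $x=0.55$ | 19/32/32/19 | 1100% | 0.036 |

The graded valve carries more current than the best valve of either material alone. Material X builds up polarization cheaply at first. Material Y takes over when mixing in X has become too costly.

The last two rows show the effect of adding layers. No X/X valve can exceed $MC=356\%$, whatever its thickness. Three layers raise this ceiling to about 1980%. Near $MC=300\%$ they carry about 2.5 times the current of the best X/X valve, and they are already close to the $N\to\infty$ value of 0.12. The reason is visible in Eq. (11). Mixing raises the off current only where the beam is polarized, and frequent reversals keep the polarization small.

Real spacers multiply the current by $\Gamma^{N-1}$, so the best $N$ maximizes $\Gamma^{N-1}I_{\max}$. In the example, the third layer pays off when $\Gamma$ exceeds about 0.4. Spacer loss does not restore the ceiling. At fixed $x$ and growing $N$, Eq. (17) still gives a power law,

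$$I_{\rm on}\propto\rho^{-\nu_\Gamma},\qquad \nu_\Gamma=\frac{\kappa w_{\rm in}+\ln(1/\Gamma)}{\ln[(1+bx)/(1-bx)]}. \tag{22}$$

These results have definite limits. They are exact within the semiclassical Eq. (1), which counts spin dependent scattering out of the beam as loss. Results 1 and 2 and Eq. (9) concern straight paths at one energy, and their optima assume spacers that conserve spin. We have assumed that the aligned and alternating states can be prepared, for example by antiferromagnetic interlayer coupling and an applied field. For several materials and finite $N>2$, we have obtained the sharp ceiling and, for common $\beta/\delta$, the bound (20), but not the full optimal curve.

In conclusion, the best combination of ferromagnets for a spin valve follows from one local rule: use the material with the least attenuation per unit gain of polarization. Without spin mixing this rule selects a single material, and with mixing it can select a graded stack. Mixing caps the magnetocurrent of every spin valve. Additional switchable layers, with the thicknesses of Eq. (14), raise the cap geometrically and replace it by a power-law trade-off between current and magnetocurrent. Comparing two- and three-layer bases of equal total magnetic thickness would test the role of spin mixing, since their optimal magnetocurrents coincide when mixing is absent.
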